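# There is no Wetzel family under the Proper Forcing Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wetzel family is a family of entire functions that takes, at every point, fewer values than it has members. Schilhan and Weinert asked whether Martin's Axiom or the Proper Forcing Axiom implies that such a family exists. We prove that PFA implies that none exists: every family of continuum many entire functions takes continuum many values at all but countably many points. We also prove the sharp analogue in several complex variables, and a version for real-analytic functions. The proofs build on an idea of Hart and Kunen, who used open colorings to draw $C^1$ arcs through sets of size $\aleph_1$.

## 1. Introduction

Write $\mathfrak c=2^{\aleph_0}$. For a family $\mathcal F$ of functions on a set $\Omega$, put
$$\mathcal F(x)=\{f(x):f\in\mathcal F\},\qquad \operatorname{Exc}(\mathcal F)=\{x\in\Omega:|\mathcal F(x)|<|\mathcal F|\}.$$
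A *Wetzel family* is a family $\mathcal F$ of entire functions with $\operatorname{Exc}(\mathcal F)=\mathbb C$. The notion goes back to a question in Wetzel's thesis on harmonic functions; see [GS] for the history.

### Previous results

* Erdős [Er] constructed a Wetzel family under CH and asked whether this can be done without CH.
* Kumar and Shelah [KS] showed that there is none in the Cohen model, and that one can exist with $\mathfrak c=\aleph_{\omega_1}$.
* Schilhan and Weinert [SW] showed that, over a model of GCH, one can force a Wetzel family with $\mathfrak c=\kappa$ for any $\kappa$ of uncountable cofinality, preserving cardinals. If $\kappa$ is regular, Martin's Axiom (MA) can hold as well.

Among the open problems in [SW] is whether MA or PFA implies that there is a Wetzel family. The results of [SW] point in both directions. On one hand, $\mathrm{MA}+\neg\mathrm{CH}$ rules out *universal sets*, the tool behind Erdős's construction. On the other hand, $\mathrm{MA}+\mathfrak c=\aleph_2$, and hence PFA, yields $\aleph_2$ functions $\omega_2\to\omega_1$ any two of which agree at only finitely many points. So under PFA a Wetzel family cannot be refuted using only the fact that distinct entire functions agree on a countable set. To my knowledge, no model of MA without a Wetzel family has appeared in the literature.

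### New results

**Theorem A.** *PFA implies that there is no Wetzel family. Moreover, under PFA every family of $\mathfrak c$ entire functions takes $\mathfrak c$ values at all but countably many points.*

The proof, in Sections 2 and 3, needs only $\mathfrak c<\aleph_{\omega_1}$ and the open coloring axiom $\mathrm{OCA}_{\mathrm{ARS}}$ of Abraham, Rubin and Shelah, recalled in Section 2.

We then treat all dimensions. Manifolds are Hausdorff, second countable and of positive dimension. An *analytic set* always means a closed complex-analytic subset of a complex manifold.

**Theorem B.** *Assume $\mathrm{OCA}_{\mathrm{ARS}}$, and let $\aleph_2\le|\mathcal F|<\aleph_{\omega_1}$.*

1. *If $\mathcal F$ consists of holomorphic functions on a connected complex manifold $\Omega$, then $\operatorname{Exc}(\mathcal F)$ is covered by countably many proper analytic subsets of $\Omega$.*
2. *If $\mathcal F$ consists of real-analytic functions from a connected real-analytic manifold $\Omega$ to $\mathbb C$, then $\operatorname{Exc}(\mathcal F)$ is covered by countably many zero sets of nonzero real-analytic functions defined on connected open subsets of $\Omega$.*

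Part 1 is sharp (Remark 11). Part 2 includes harmonic functions on Riemann surfaces, Wetzel's original setting. Both parts follow from a structure theorem for sets of size $\aleph_1$.

**Theorem C.** *Assume $\mathrm{OCA}_{\mathrm{ARS}}$. Let $M$ be a connected complex manifold, and let $E\subseteq M$ have size at most $\aleph_1$. There is a family $\mathcal S$ of at most $\aleph_1$ irreducible analytic subsets of $M$ with the following property. For every analytic $Z\subseteq M$, the set $E\cap Z$ is covered by countably many members of $\mathcal S$ that are contained in $Z$.*

Finally, we settle the question for MA at every possible value of the continuum above $\aleph_1$.

**Corollary D.** *Assume GCH, and let $\kappa\ge\aleph_2$ be regular. Some ccc extension satisfies $\mathrm{MA}+\mathfrak c=\kappa$ and has no Wetzel family. Together with [SW], this shows that $\mathrm{MA}+\mathfrak c=\kappa$ does not decide whether a Wetzel family exists.*

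### Method and credit

Hart and Kunen [HK] proved under PFA that every subset of $\mathbb R^n$ of size $\aleph_1$ is covered by countably many $C^1$ arcs. Their key step [HK, Lemma 3.7] applies $\mathrm{OCA}_{\mathrm{ARS}}$ to finer and finer covers of a compact space, so that a continuous function of pairs, such as the slope, acquires limits on the diagonal. Our Lemma 1 is a variant of that step.

Their covering theorem is false for $C^2$ arcs [HK, Theorem 1.5]. Nevertheless, the passage to the diagonal can be iterated. In one variable, this attaches to each point of a set $E\subseteq\mathbb C^2$ of size $\aleph_1$ a single power series, and every holomorphic function whose graph meets $E$ uncountably often has one of these as a Taylor series. In several variables we replace slopes by subspaces defined by Hermite interpolation conditions.

The resulting counting argument is in the spirit of Moore [Mo], who used $\mathrm{OCA}_{\mathrm{ARS}}$ to bound the number of reals coded by a set of size $\aleph_1$. The case $\kappa\ge\aleph_3$ of Corollary D uses a classical argument of Baumgartner [Ba].

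## 2. Limits on the diagonal

For a set $A$, let $A^\dagger=\{(p,q)\in A^2:p\ne q\}$. The axiom $\mathrm{OCA}_{\mathrm{ARS}}$ states:

> If $A$ is a separable metric space of size at most $\aleph_1$, and $A^\dagger$ is covered by finitely many symmetric open sets $W_i$, then $A$ can be partitioned into countably many sets $P$, each satisfying $P^\dagger\subseteq W_i$ for some $i$.

We use the following known facts.

* PFA implies $\mathrm{OCA}_{\mathrm{ARS}}$. Every model of GCH has a ccc extension satisfying $\mathrm{MA}+\mathrm{OCA}_{\mathrm{ARS}}+\mathfrak c=\aleph_2$. See [ARS], and [HK, Theorem 3.5] with the comments following it.
* PFA implies $\mathfrak c=\aleph_2$ (Todorčević, Veličković; see [Je, Chapter 31]).
* $\mathrm{OCA}_{\mathrm{ARS}}$ implies $\mathfrak c>\aleph_1$. Indeed, color pairs in $2^\omega$ by the parity of the first coordinate where they differ. Homogeneous sets are nowhere dense, so countably many cannot cover $2^\omega$.

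The axiom is also consistent with $\mathfrak c=\aleph_3$, by Gilton and Neeman [GN].

**Lemma 1.** *Assume $\mathrm{OCA}_{\mathrm{ARS}}$. Let $A$ be a separable metric space of size at most $\aleph_1$, let $K$ be a nonempty compact metric space, and let $\varphi:A^\dagger\to K$ be continuous and symmetric. There is $\tau:A\to K$ such that for every $B\subseteq A$ the following holds. For all but countably many $p\in B$, there are $q_n\in B\setminus\{p\}$ with*
$$q_n\to p\quad\text{and}\quad \varphi(p,q_n)\to\tau(p).$$

*Proof.* For each $n$, cover $K$ by finitely many open sets of diameter at most $2^{-n}$, and apply the axiom to their preimages under $\varphi$. This gives a countable partition $\mathcal A_n$ of $A$ with $\operatorname{diam}\varphi(P^\dagger)\le2^{-n}$ for all $P\in\mathcal A_n$. After refining, we may assume that $\mathcal A_{n+1}$ refines $\mathcal A_n$ and that the members of $\mathcal A_n$ have diameter at most $2^{-n}$.

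Let $P_n(p)$ be the member of $\mathcal A_n$ containing $p$. If every $P_n(p)$ has at least two points, the closures of the sets $\varphi(P_n(p)^\dagger)$ form a decreasing sequence of nonempty compact sets with diameters tending to $0$. Let $\tau(p)$ be their unique common point. Otherwise choose $\tau(p)$ arbitrarily.

Given $B$, only countably many $p\in B$ satisfy $B\cap P_n(p)=\{p\}$ for some $n$, because each member of each partition accounts for at most one such point. For any other $p\in B$, choose $q_n\in (B\cap P_n(p))\setminus\{p\}$. Then $q_n$ is within $2^{-n}$ of $p$, and $\varphi(p,q_n)$ is within $2^{-n}$ of $\tau(p)$. ∎

The essential point is that $\tau$ does not depend on $B$.

We also need a standard covering fact. Under PFA only its trivial case $\lambda=\aleph_1$ is used.

**Lemma 2.** *Let $\aleph_1\le\lambda<\aleph_{\omega_1}$ and $|E|\le\lambda$. There is a family $\mathcal C$ of at most $\lambda$ subsets of $E$, each of size at most $\aleph_1$, such that every subset of $E$ of size at most $\aleph_1$ is covered by countably many members of $\mathcal C$.*

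*Proof.* We may take $E=\lambda$, and we induct on $\lambda$. For $\lambda=\aleph_1$, take $\mathcal C=\{E\}$. For larger $\lambda$, take the union of the families given by the induction hypothesis for the ordinals $\alpha<\lambda$. If $\lambda$ is a successor cardinal, every subset of size at most $\aleph_1$ is bounded. Otherwise $\lambda$ has countable cofinality, so every subset is a countable union of bounded sets. ∎

## 3. One variable: proof of Theorem A

**Proposition 3.** *Assume $\mathrm{OCA}_{\mathrm{ARS}}$, and let $E\subseteq\mathbb C^2$ have size at most $\aleph_1$. There are functions $h_k:E\to\mathbb C$, for $k\ge0$, with the following property. If $f$ is entire, then for all but countably many $z$ with $(z,f(z))\in E$,*
$$f^{(k)}(z)=h_k(z,f(z))\qquad\text{for every }k\ge0.$$
*Consequently, at most $\aleph_1$ entire functions have graphs that meet $E$ in an uncountable set.*

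*Proof.* Put $h_0(z,w)=w$. Given $h_k$, let
$$E_k=\{(z,h_k(z,w)):(z,w)\in E\}\subseteq\mathbb C^2 .$$
The slope
$$\varphi\big((z,u),(z',u')\big)=\frac{u'-u}{z'-z}$$
is a continuous symmetric map from $E_k^\dagger$ to the Riemann sphere, since numerator and denominator never vanish together. Let $\tau_k$ be given by Lemma 1. Define $h_{k+1}(z,w)=\tau_k(z,h_k(z,w))$ if this value is finite, and $h_{k+1}(z,w)=0$ otherwise.

Fix an entire function $f$, and put
$$X_k=\{z:(z,f(z))\in E\text{ and }f^{(k)}(z)=h_k(z,f(z))\}.$$
Thus $X_0=\{z:(z,f(z))\in E\}$. The set $B=\{(z,f^{(k)}(z)):z\in X_k\}$ is contained in $E_k$. By Lemma 1, for all but countably many $z\in X_k$ there are $z_n\to z$, with $z_n\ne z$, such that
$$\frac{f^{(k)}(z_n)-f^{(k)}(z)}{z_n-z}\longrightarrow\tau_k\big(z,h_k(z,f(z))\big).$$
The left side tends to $f^{(k+1)}(z)$, so $z\in X_{k+1}$. Hence each $X_k\setminus X_{k+1}$ is countable, and so is $X_0\setminus\bigcap_kX_k$. This proves the first assertion.

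If the graph of $f$ meets $E$ in an uncountable set, there is therefore a point $p=(z,w)\in E$ with
$$f(\zeta)=\sum_{k\ge0}\frac{h_k(p)}{k!}(\zeta-z)^k .$$
Each $p\in E$ yields at most one function in this way. ∎

**Proof of Theorem A.** We assume only $\mathrm{OCA}_{\mathrm{ARS}}$ and $\mathfrak c<\aleph_{\omega_1}$. Let $\mathcal F$ be a family of entire functions.

Suppose $|\mathcal F|<\mathfrak c$. Two distinct members agree on a countable set, so at some point all members take different values. Thus $\mathcal F$ is not a Wetzel family. (This observation is in [Er] and [SW].)

Suppose $|\mathcal F|=\mathfrak c$ and $\operatorname{Exc}(\mathcal F)$ is uncountable. We have $\mathfrak c\ge\aleph_2$, and there are only countably many cardinals below $\mathfrak c$. So there are a cardinal $\lambda$ with $\aleph_1\le\lambda<\mathfrak c$ and a set $X$ of size $\aleph_1$ such that $|\mathcal F(z)|\le\lambda$ for all $z\in X$. The set
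$$E=\{(z,f(z)):z\in X,\ f\in\mathcal F\}$$
has size at most $\lambda$. Take $\mathcal C$ from Lemma 2. The graph of each $f\in\mathcal F$ meets $E$ in $\aleph_1$ points, so it meets some member of $\mathcal C$ in an uncountable set. Proposition 3 now gives $|\mathcal F|\le\lambda\cdot\aleph_1<\mathfrak c$, a contradiction. ∎

## 4. A holomorphic disc through each point

In several variables, difference quotients along $E$ may see only one direction at each point, so they need not determine all partial derivatives. We will instead enlarge points to discs, and then raise the dimension repeatedly.

We use the following standard facts; see [Ch] and [GR]. We put $\dim\emptyset=-1$, write $\mathcal O_p$ for the ring of holomorphic germs at $p$, and write $\mathbb D$ for the unit disc.

* **(A1)** An analytic set $Z$ is the union of its irreducible components, which form a locally finite, hence countable, family. Every irreducible analytic subset of $Z$ lies in a component. For each component $S$, there is an open set $O$ with $O\cap Z=O\cap S\ne\emptyset$.
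* **(A2)** If $S$ is irreducible of dimension $d$, its regular points form a $d$-dimensional submanifold that is dense in $S$. Every proper analytic subset of $S$ has dimension less than $d$.
* **(A3)** An arbitrary intersection of analytic subsets of a complex manifold is analytic.
* **(A4)** If $p\in\mathbb C^m$ and $I\subseteq\mathcal O_p$ is an ideal of infinite linear codimension, there is a nonconstant holomorphic germ $\gamma:(\mathbb C,0)\to(\mathbb C^m,p)$ with $g\circ\gamma=0$ for all $g\in I$.

For (A4), the zero germ of $I$ has positive dimension by Rückert's Nullstellensatz. It therefore contains an irreducible curve germ, which has a Puiseux parametrization.

**Proposition 4.** *Assume $\mathrm{OCA}_{\mathrm{ARS}}$. Let $U\subseteq\mathbb C^m$ be open, $m\ge1$, and let $E\subseteq U$ have size at most $\aleph_1$. There are nonconstant holomorphic maps $\gamma_p:\mathbb D\to U$ with $\gamma_p(0)=p$, for $p\in E$, such that for every analytic $Z\subseteq U$,*
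$$\gamma_p(\mathbb D)\subseteq Z\quad\text{for all but countably many }p\in E\cap Z .$$

*Proof.* Let $\mathcal P_s$ be the space of polynomials in $m$ variables that have degree less than $s$ in each variable. Fix a Hermitian inner product on each $\mathcal P_s$. For $g\in\mathcal O_p$, let $T^s_pg\in\mathcal P_s$ be the part of the Taylor series of $u\mapsto g(p+u)$ in which all exponents are less than $s$. The map $T^s_p:\mathcal O_p\to\mathcal P_s$ is onto, and its kernel is the ideal generated by the functions $(z_j-p_j)^s$.

For $s=1,2,4,8,\dots$ and $p\in E$, we construct linear subspaces $V^s_p\subseteq\mathcal P_s$ of codimension $s$ such that:

> $(*_s)$ If $g$ is holomorphic on an open set $O\subseteq\mathbb C^m$, then $T^s_pg\in V^s_p$ for all but countably many $p\in E\cap O$ with $g(p)=0$.

For $s=1$, take $V^1_p=\{0\}$. Suppose the spaces $V^s_p$ are given. We combine the $s$ conditions at $p$ with the $s$ conditions at a nearby point $q$, and let $q$ tend to $p$. This is an elementary form of the familiar collision of zero-dimensional schemes.

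*Step 1: construction of $V^{2s}_p$.* For distinct $p,q\in E$, the map
$$\mathcal P_{2s}\to\mathcal P_s\times\mathcal P_s,\qquad P\mapsto(T^s_pP,\,T^s_qP)$$
is onto. To see this, choose $j$ with $p_j\ne q_j$. The space $(z_j-q_j)^s\mathcal P_s$ lies in $\mathcal P_{2s}$ and is annihilated by $T^s_q$. It is mapped onto $\mathcal P_s$ by $T^s_p$, because $\mathcal P_s$ maps onto $\mathcal O_p/\ker T^s_p$ and $(z_j-q_j)^s$ is a unit in $\mathcal O_p$. The same holds with $p$ and $q$ interchanged.

It follows that
$$\Lambda(p,q)=\{P\in\mathcal P_{2s}:T^s_pP\in V^s_p\text{ and }T^s_qP\in V^s_q\}$$
has codimension exactly $2s$ in $\mathcal P_{2s}$.

Give $E$ the separable metrizable topology induced by the injection $p\mapsto(p,V^s_p)$ into the product of $\mathbb C^m$ and a Grassmannian. Let $\rho_p$ be the orthogonal projection of $\mathcal P_s$ onto $(V^s_p)^\perp$. Then $\Lambda(p,q)$ is the kernel of the linear map
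$$P\mapsto(\rho_pT^s_pP,\ \rho_qT^s_qP).$$
This map has constant rank $2s$ and depends continuously on $(p,q)\in E^\dagger$ in the new topology. So $\Lambda$ is a continuous symmetric map from $E^\dagger$ to the compact Grassmannian of subspaces of $\mathcal P_{2s}$ of codimension $2s$.

Let $\tau$ be given by Lemma 1, and put $V^{2s}_p=T^{2s}_p(\tau(p))$. This space has codimension $2s$, since $T^{2s}_p$ restricts to an automorphism of $\mathcal P_{2s}$.

*Step 2: proof of $(*_{2s})$.* Let $g$ be holomorphic on $O$, and put
$$B=\{p\in E\cap O:g(p)=0\text{ and }T^s_pg\in V^s_p\}.$$
By $(*_s)$ and Lemma 1, all but countably many zeros $p\in E\cap O$ of $g$ belong to $B$ and admit points $q_n\in B\setminus\{p\}$ with $q_n\to p$ and $\Lambda(p,q_n)\to\tau(p)$. Fix such a point $p$.

Take an open polydisc $D$ centered at $p$ with closure in $O$, and let $\partial_0D$ be its distinguished boundary. For $q\in D$, allowing $q=p$, put $Q_j(t)=(t-p_j)^s(t-q_j)^s$. Define the Hermite interpolant
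$$R_q(z)=\frac1{(2\pi i)^m}\int_{\partial_0D}g(\zeta)\prod_{j=1}^m\frac{Q_j(\zeta_j)-Q_j(z_j)}{Q_j(\zeta_j)\,(\zeta_j-z_j)}\;d\zeta_1\cdots d\zeta_m .$$
Then $R_q\in\mathcal P_{2s}$, and $R_q$ depends continuously on $q\in D$. The $j$th factor of the product equals
$$\frac1{\zeta_j-z_j}\Big(1-\frac{Q_j(z_j)}{Q_j(\zeta_j)}\Big).$$
Expanding the product and applying Cauchy's formula shows that $g-R_q$ lies in the ideal generated by $Q_1(z_1),\dots,Q_m(z_m)$ in the ring of holomorphic functions on $D$. Therefore
$$T^s_pR_q=T^s_pg,\qquad T^s_qR_q=T^s_qg,\qquad T^{2s}_pR_p=T^{2s}_pg .$$
The first two identities give $R_{q_n}\in\Lambda(p,q_n)$ for large $n$. In the limit, $R_p\in\tau(p)$. The third identity then gives $T^{2s}_pg\in V^{2s}_p$, as required.

*Step 3: the discs.* For $p\in E$, let
$$I_p=\{g\in\mathcal O_p:T^s_p(hg)\in V^s_p\text{ for all }h\in\mathcal O_p\text{ and all }s=1,2,4,\dots\}.$$
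This is an ideal. Taking $h=1$ shows that its codimension is at least $s$ for each of these $s$, so it is infinite. In the definition it suffices to let $h$ range over monomials, because $T^s_p(hg)$ is linear in $h$ and depends only on $g$ and $T^s_ph$. Apply (A4) to $I_p$, and rescale the parameter to obtain $\gamma_p:\mathbb D\to U$.

Let $Z\subseteq U$ be analytic. Cover $U$ by countably many open sets, on each of which $Z$ is the common zero set of finitely many holomorphic functions. Apply each $(*_s)$ to each product of one of these functions with a monomial. We conclude that, for all but countably many $p\in E\cap Z$, the chosen local equations of $Z$ at $p$ belong to $I_p$. For such $p$, the analytic set $\gamma_p^{-1}(Z)\subseteq\mathbb D$ contains a neighborhood of $0$, so it equals $\mathbb D$. ∎

## 5. Proof of Theorem C

**Lemma 5.** *Let $U\subseteq\mathbb C^N$ be open, and let $\pi:\mathbb C^N\to\mathbb C^d$ be the projection onto $d$ of the coordinates. Let $\mathcal Y$ be a family of fewer than $\mathfrak c$ analytic subsets of $U$, each of dimension less than $d$. Then the set of $a\in\mathbb C^d$ such that $\pi^{-1}(a)$ misses every member of $\mathcal Y$ is dense.*

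*Proof.* Let $Y$ be a nonempty analytic set and $z_j$ a coordinate. For all but countably many $b$, the hyperplane $z_j=b$ contains no component of $Y$. By (A2), such a hyperplane meets $Y$ in a set of smaller dimension.

Choose the coordinates of $a$ one at a time, in any prescribed discs. At each step, avoiding fewer than $\mathfrak c$ values lowers the dimension of every intersection that is still nonempty. After $d$ steps, all the intersections are empty. ∎

**Lemma 6.** *Assume $\mathrm{OCA}_{\mathrm{ARS}}$. Let $M$ be a connected complex manifold of dimension $N$, and let $0\le d<N$. Let $\mathcal T$ be a family of at most $\aleph_1$ irreducible analytic subsets of $M$ of dimension $d$. There are irreducible analytic sets $S^+\supsetneq S$, for $S\in\mathcal T$, such that for every analytic $Z\subseteq M$ the set*
$$\{S\in\mathcal T:S\subseteq Z\text{ and }S^+\not\subseteq Z\}$$
*is countable.*

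*Proof.* Fix a countable atlas, and identify each chart $U$ with an open subset of $\mathbb C^N$. By (A2), distinct members of $\mathcal T$ intersect in dimension less than $d$. There are at most $\aleph_1<\mathfrak c$ such intersections.

For each chart $U$ and each coordinate projection $\pi:\mathbb C^N\to\mathbb C^d$, Lemma 5 gives a countable dense set $D_{U,\pi}\subseteq\mathbb C^d$ such that the slices
$$L=U\cap\pi^{-1}(a),\qquad a\in D_{U,\pi},$$
miss all these intersections. Let $\mathcal L$ be the countable family of all these slices. We regard each slice as an open subset of $\mathbb C^{N-d}$. When $d=0$, the slices are the charts themselves.

For $L\in\mathcal L$ and $S\in\mathcal T$, let $E_{L,S}$ be the countable set of isolated points of $S\cap L$. For fixed $L$, these sets are pairwise disjoint, and their union $E_L$ has size at most $\aleph_1$. Proposition 4, applied to $E_L\subseteq L$, gives discs $\gamma_{L,p}:\mathbb D\to L$. By (A3), there is a smallest analytic subset $W_S$ of $M$ containing
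$$S\ \cup\ \bigcup\{\gamma_{L,p}(\mathbb D):L\in\mathcal L,\ p\in E_{L,S}\}.$$

We claim that $S$ is not a component of $W_S$. Otherwise, by (A1), there is an open set $O$ with $O\cap W_S=O\cap S\ne\emptyset$. Choose a regular point of $S$ in $O$, a chart $U$ around it, and a coordinate projection $\pi$ onto $\mathbb C^d$ that is injective on the tangent space of $S$ there. Then $\pi$ maps some neighborhood of this point in $S\cap O\cap U$ biholomorphically onto an open subset of $\mathbb C^d$.

This neighborhood contains a point $p$ with $\pi(p)\in D_{U,\pi}$. For the corresponding slice $L$, the point $p$ is isolated in $S\cap L$, so $p\in E_{L,S}$. For small $t$,
$$\gamma_{L,p}(t)\in O\cap W_S\cap L\subseteq S\cap L .$$
Thus $\gamma_{L,p}$ is constant near $0$, a contradiction. This proves the claim.

Let $S^+$ be a component of $W_S$ containing $S$. By the claim, $S^+\supsetneq S$.

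Now let $Z\subseteq M$ be analytic. Each $Z\cap L$ is analytic in $L$. So there are only countably many pairs $(L,p)$ with $p\in E_L\cap Z$ and $\gamma_{L,p}(\mathbb D)\not\subseteq Z$. For each such pair, exactly one $S$ has $p\in E_{L,S}$. Every other $S\in\mathcal T$ with $S\subseteq Z$ satisfies $W_S\subseteq Z$, and hence $S^+\subseteq Z$. ∎

**Proof of Theorem C.** Let $N=\dim M$. We define families $\mathcal S_0,\dots,\mathcal S_N$ recursively, applying Lemma 6 to each $\mathcal S_d$ with $d<N$ once it is defined. Put
$$\mathcal S_0=\{\{p\}:p\in E\},\qquad \mathcal S_d=\{S^+:S\in\mathcal S_0\cup\dots\cup\mathcal S_{d-1},\ \dim S^+=d\}.$$
The union $\mathcal S$ of these families has size at most $\aleph_1$. If $S\in\mathcal S$ has dimension less than $N$, then $\dim S^+>\dim S$ by (A2), so $S^+\in\mathcal S$.

Let $Z\subseteq M$ be analytic, and put $\mathcal S_Z=\{S\in\mathcal S:S\subseteq Z\}$. Strict inclusions between irreducible sets raise dimension, so every point of $E\cap Z$ lies in a maximal member of $\mathcal S_Z$. A maximal member $S$ is either $M$ or satisfies $S^+\not\subseteq Z$. By Lemma 6, there are only countably many maximal members. ∎

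## 6. Proof of Theorem B

Let $\Omega$ be a connected complex manifold of dimension $n$. Call $X\subseteq\Omega$ *$d$-small* if it is covered by countably many analytic subsets of $\Omega$ of dimension less than $d$. Thus $X$ is $n$-small exactly when it is covered by countably many proper analytic subsets. The next lemma holds in ZFC.

**Lemma 7.** *If $X$ is not $d$-small, then some subset of $X$ of size at most $\aleph_1$ is not $d$-small.*

*Proof.* We induct on $d$. The case $d=0$ is clear, since $0$-small means empty. Assume the lemma for $d$. Suppose that $X$ is not $(d+1)$-small, although all its subsets of size at most $\aleph_1$ are.

For $\alpha<\omega_1$, we choose distinct irreducible analytic sets $S_\alpha$ of dimension $d$, and sets $A_\alpha\subseteq X\cap S_\alpha$ of size at most $\aleph_1$ that are not $d$-small. At stage $\alpha$, the set $X\setminus\bigcup_{\beta<\alpha}S_\beta$ is not $(d+1)$-small, hence not $d$-small. By induction, it has a subset $A$ of size at most $\aleph_1$ that is not $d$-small. By assumption, $A$ is covered by countably many irreducible analytic sets of dimension at most $d$. For one of them, $S_\alpha$, the set $A_\alpha=A\cap S_\alpha$ is not $d$-small. Then $\dim S_\alpha=d$. Also $S_\alpha$ differs from the earlier $S_\beta$, since it meets $A$.

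The set $\bigcup_\alpha A_\alpha$ has size at most $\aleph_1$. So it is covered by countably many irreducible analytic sets $Y_k$ of dimension at most $d$. Choose $\alpha$ such that $S_\alpha$ is none of the $Y_k$. By (A2), each $S_\alpha\cap Y_k$ has dimension less than $d$. Hence $A_\alpha$ is $d$-small, a contradiction. ∎

**Proposition 8.** *Assume $\mathrm{OCA}_{\mathrm{ARS}}$. Let $\aleph_1\le\lambda<\aleph_{\omega_1}$, and let $\mathcal F$ be a family of more than $\lambda$ holomorphic functions on $\Omega$. Then $\{x:|\mathcal F(x)|\le\lambda\}$ is $n$-small.*

*Proof.* Otherwise, by Lemma 7, this set has a subset $X$ of size at most $\aleph_1$ that is not $n$-small. The set
$$E=\{(x,f(x)):x\in X,\ f\in\mathcal F\}\subseteq\Omega\times\mathbb C$$
has size at most $\lambda$. Take $\mathcal C$ from Lemma 2. For each $C\in\mathcal C$, let $\mathcal S(C)$ be the family given by Theorem C for $C\subseteq\Omega\times\mathbb C$.

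Let $f\in\mathcal F$. Its graph $\Gamma_f$ is analytic in $\Omega\times\mathbb C$ and projects biholomorphically onto $\Omega$. Countably many members of $\mathcal C$ cover the graph of $f|X$. So for some $C\in\mathcal C$, the projection of $C\cap\Gamma_f$ to $\Omega$ is not $n$-small.

Now $C\cap\Gamma_f$ is covered by countably many members of $\mathcal S(C)$ contained in $\Gamma_f$. Each of them that differs from $\Gamma_f$ projects onto a proper analytic subset of $\Omega$. Hence one of them equals $\Gamma_f$.

Thus every $\Gamma_f$ belongs to $\bigcup_{C\in\mathcal C}\mathcal S(C)$, which has size at most $\lambda$. This contradicts $|\mathcal F|>\lambda$. ∎

**Proof of Theorem B.** In both parts, $\operatorname{Exc}(\mathcal F)$ is the union of the countably many sets
$$X_\lambda=\{x:|\mathcal F(x)|\le\lambda\},\qquad\aleph_1\le\lambda<|\mathcal F|.$$
Part 1 therefore follows from Proposition 8.

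For part 2, fix $\lambda$. By second countability, it suffices to cover $X_\lambda$ near each point of $\Omega$. Work in a chart centered at that point. Each $f\in\mathcal F$ extends holomorphically from the real box $(-1/k,1/k)^n$ to the polydisc $D_k\subseteq\mathbb C^n$ of radius $1/k$, for some $k$. One value of $k$ works for more than $\lambda$ functions. Their extensions are distinct because $\Omega$ is connected.

By Proposition 8, $X_\lambda\cap D_k$ is covered by countably many proper analytic subsets of $D_k$. Near any real point, such a subset lies in the zero set of a nonzero holomorphic function on a small polydisc centered at that point. The restriction of this function to the real points is real-analytic and nonzero. Countably many of these polydiscs suffice. ∎

**Lemma 9.** *A nonempty open box $I_1\times\dots\times I_n\subseteq\mathbb R^n$ is not covered by the zero sets of fewer than $\mathfrak c$ nonzero real-analytic functions on it.*

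*Proof.* For $n=1$, each zero set is countable. For $n>1$, each function $g$ vanishes identically on only countably many slices $x_1=a$, as one sees by choosing $y$ with $g(\cdot,y)\not\equiv0$. Choose a slice on which none of the functions vanishes identically, and induct. ∎

**Corollary 10.** *Assume PFA, or just $\mathrm{OCA}_{\mathrm{ARS}}$ and $\mathfrak c<\aleph_{\omega_1}$. For every family $\mathcal F$ of real-analytic functions on a connected real-analytic manifold, there is a point $x$ with $|\mathcal F(x)|=|\mathcal F|$.*

*Proof.* If $|\mathcal F|<\mathfrak c$, apply Lemma 9 in a chart to the differences of distinct members of $\mathcal F$. If $|\mathcal F|=\mathfrak c$, then $\operatorname{Exc}(\mathcal F)$ is meager by Theorem B. ∎

**Remark 11 (sharpness).** Let $g_1,g_2,\dots$ be nonzero entire functions on $\mathbb C^n$, and put $G_k=g_1\cdots g_k$. Choose a point $x_0$ at which no $g_k$ vanishes. Choose constants $a_k>0$ decreasing so fast that $\sum_k|a_kG_k|$ converges locally uniformly and
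$$|a_{k+1}G_{k+1}(x_0)|\le\tfrac13|a_kG_k(x_0)|.$$
The functions $\sum_{k\in J}a_kG_k$, for $J\subseteq\{1,2,\dots\}$, have distinct values at $x_0$, so there are $\mathfrak c$ of them. At a zero of $g_k$, they take at most $2^{k-1}$ values.

Every proper analytic subset of $\mathbb C^n$ lies in the zero set of a nonzero entire function. So under PFA, a set $X\subseteq\mathbb C^n$ lies in $\operatorname{Exc}(\mathcal F)$ for some family $\mathcal F$ of $\mathfrak c$ entire functions *if and only if* $X$ is covered by countably many proper analytic sets. In particular, "countably many" cannot be improved in Theorem A.

## 7. Martin's Axiom: proof of Corollary D

For $\kappa=\aleph_2$, take the ccc extension satisfying $\mathrm{MA}+\mathrm{OCA}_{\mathrm{ARS}}+\mathfrak c=\aleph_2$. By Section 3, it has no Wetzel family. No large cardinals are needed.

For $\kappa\ge\aleph_3$, take the usual Solovay–Tennenbaum ccc extension satisfying $\mathrm{MA}+\mathfrak c=\kappa$ [Je, Chapter 16], and apply the following proposition.

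**Proposition 12.** *Let $V$ satisfy GCH, and let $V[G]$ be a ccc extension in which $\mathfrak c\ge\aleph_3$. Then $V[G]$ has no Wetzel family.*

*Proof.* Work in $V[G]$, and suppose that $\mathcal F$ is a Wetzel family. As in Section 3, $|\mathcal F|=\mathfrak c$.

There are a set $X\subseteq\mathbb C$ of size $\aleph_2$ and a cardinal $\lambda$ with $\aleph_2\le\lambda<\mathfrak c$ such that $|\mathcal F(z)|\le\lambda$ on $X$. If $\operatorname{cf}\mathfrak c>\aleph_2$, any $X$ of size $\aleph_2$ works. Otherwise, $\mathbb C$ is the union of at most $\aleph_2$ sets on each of which $|\mathcal F(z)|$ is bounded below $\mathfrak c$, and one of them has size at least $\aleph_2$.

The graphs of the functions $f|X$ all lie in one set of size at most $\lambda$. They therefore give sets $A_\alpha\subseteq\lambda$, for $\alpha<\lambda^+$, each of size $\aleph_2$, with countable pairwise intersections.

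The first $\omega_1$ elements of $A_\alpha$ form a bounded subset of $\lambda$. By the ccc, they lie in a bounded set $B_\alpha\subseteq\lambda$ of size $\aleph_1$ that belongs to $V$. By GCH, $V$ has only $\lambda$ bounded subsets of $\lambda$. So a single set occurs as $B_\alpha$ for $\lambda^+\ge\aleph_3$ indices. Intersecting with this set and relabeling, we obtain uncountable sets $C_\alpha\subseteq\omega_1$, for $\alpha<\omega_3$, with countable pairwise intersections.

We finish with Baumgartner's argument [Ba]. By the ccc, there is a function $b:[\omega_3]^2\to\omega_1$ in $V$ such that $C_\alpha\cap C_\beta\subseteq b(\{\alpha,\beta\})$ whenever $\alpha\ne\beta$. Apply the Erdős–Rado theorem $(2^{\aleph_1})^+\to(\aleph_2)^2_{\aleph_1}$ in $V$. It gives a set $H$ of size $\aleph_2$ on whose pairs $b$ has a constant value $\delta$. The sets $C_\alpha\setminus\delta$, for $\alpha\in H$, are then $\aleph_2$ pairwise disjoint nonempty subsets of $\omega_1$. This is impossible. ∎

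Two questions are left open. We do not know whether $\mathrm{OCA}_{\mathrm{ARS}}$ excludes Wetzel families without any bound on $\mathfrak c$. Nor do we know whether Todorčević's open coloring axiom excludes them. By Notaro [No], that axiom does not imply $\mathrm{OCA}_{\mathrm{ARS}}$, even together with $\mathrm{MA}_{\aleph_1}$.
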